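\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mom}{Mom}
\DeclareMathOperator{\Tree}{Tree}
\DeclareMathOperator{\Func}{Func}
\DeclareMathOperator{\free}{free}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
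\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{The Operad of Tree Convolutions via Naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jekel and Liu attached an $N$-ary convolution of operator-valued laws to each rooted subtree of the $N$-regular tree, and proved that this assignment is a morphism of topological symmetric operads. Their proof passes through a formula for joint moments in terms of Boolean cumulants and non-crossing partitions.

We prove the theorem in the same generality without cumulants, partitions, or analytic transforms. Once inner products are forgotten, tree convolution commutes with homomorphisms of the base algebra. Applied to the identity map, this shows that a convolution may be computed in any model. Applied to the quotient of bounded sequences by null sequences, it gives uniform continuity. Compatibility with composition is then a short computation in a tensor algebra.
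\end{abstract}

\section{Introduction}

\subsection{Tree Convolutions}

In operator-valued probability, expectations take values in a unital $\mathrm{C}^*$-algebra $\cB$, and the law of a random variable $X$ records the expectations of the monomials $b_0Xb_1\dots Xb_\ell$. A notion of independence determines a convolution, namely the law of a sum of independent variables.

Free \cite{Voi85}, Boolean \cite{SW}, and monotone \cite{Mur} independence can all be realized on direct sums of tensor products indexed by strings. Building on \cite{Liu}, Jekel and Liu \cite{JL} allowed the strings to range over any rooted subtree $\cT$ of the $N$-regular tree. This gives an $N$-ary convolution $\boxplus_{\cT}$ for every such tree.

\subsection{The Operad Theorem}

Trees can be composed by substituting strings for letters. The main theorem of \cite{JL} says that $\cT\mapsto\boxplus_{\cT}$ is a morphism of topological symmetric operads. That is,
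\[
\boxplus_{\cT(\cT_1,\dots,\cT_k)}=\boxplus_{\cT}(\boxplus_{\cT_1},\dots,\boxplus_{\cT_k}),
\]
permuting the letters permutes the arguments, and the convolution is continuous in the tree and uniformly continuous in laws of bounded radius \cite[Lemma 5.11, Corollaries 5.13 and 5.15]{JL}. The precise statement is Theorem \ref{thm:main} below. It includes the identification of letters on which the convolution identities of \cite[\S 6]{JL} rely.

The original proof uses the moment formula \cite[Theorem 4.21]{JL} for two purposes. The first is to show that the law of the sum does not depend on the operators chosen to realize the summands, which is needed in order to iterate convolutions. The second is to prove continuity. That formula requires Boolean cumulants, their nested evaluation along non-crossing partitions, and a bijection between colored partitions and paths in the tree. We replace it, for both purposes, by Lemma \ref{lem:natural}, whose proof is one paragraph.

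\subsection{Approach and Earlier Work}

Davis, Jekel, and Wang \cite{DJW} gave a second proof of the operad identities when $\cB=\mathbb{C}$. It covers measures with unbounded support, which we do not consider. They construct the convolution by solving a fixed-point equation for analytic transforms, taken from \cite[Proposition 6.8]{JL}, and then analyze the branches of a composite tree. Also in the scalar case, \cite{JOW} rederives the moment formula for trees coming from digraphs, and \cite{GJ} proves operadic associativity for a related family of independences defined by a moment formula.

The closest precedent for our method is Voiculescu's treatment of bi-free independence. He forms free products of vector spaces without inner products \cite[\S 1]{Voi14}, and proves independence of the model by mapping a universal model into all the others \cite[Proposition 2.9]{Voi14}. Lemma \ref{lem:natural} is that argument, applied to trees and with the base algebra allowed to change. What we add is the observation that this extra freedom also yields uniform continuity. Passing to bounded sequences modulo null sequences is itself a standard device; see \cite{Sk} for its use with reduced free products. The regrouping of tensor factors in \S\ref{subsec:comp} and \S\ref{subsec:relabel} is the one used in \cite{JL} and, for free products, in \cite[Remark 1.13]{Voi14}. We only shorten its verification.

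No result of \cite{JL} is assumed. We do not treat its separate theory of cumulants and limit laws for a fixed tree.

\subsection{Overview}

In \S\ref{sec:prelim}, we fix notation. In \S\ref{sec:products}, we define the convolutions and prove naturality. In \S\ref{sec:operad}, we state and prove the theorem. Finally, \S\ref{sec:remarks} gives two complements that the proof does not need: the isomorphisms of $\mathrm{C}^*$-correspondences in \cite[Theorems 5.12 and 5.14]{JL}, and an explicit modulus of continuity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laws and Models}

Let $\cB$ be a unital $\mathrm{C}^*$-algebra. Write $\cB\ip{X}=\bigoplus_{\ell\geq0}\cB^{\otimes(\ell+1)}$ for the $*$-algebra of polynomials in a self-adjoint variable $X$, spanned by the monomials $b_0Xb_1\dots Xb_\ell$. Direct sums and tensor products are algebraic unless we complete them explicitly.

\begin{definition}
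An \emph{algebraic law} over $\cB$ is a $\cB$-bimodule map $\mu:\cB\ip{X}\to\cB$ with $\mu(1)=1$. Its \emph{moments} are the multilinear maps
\[
\Mom_\ell(\mu)[b_0,\dots,b_\ell]=\mu(b_0Xb_1\dots Xb_\ell),
\]
normed by the supremum over contractions $b_0,\dots,b_\ell$. Its \emph{radius} $\rad(\mu)$ is the infimum of the $R>0$ with $\sup_\ell R^{-\ell}\norm{\Mom_\ell(\mu)}<\infty$. Its \emph{dilation} by $c\in\mathbb{R}$ is $p\mapsto\mu(p(cX))$.

We write $\Sigma(\cB)$ for the set of completely positive algebraic laws of finite radius, and $\Sigma_R(\cB)$ for the subset with radius at most $R$. The latter has the metric
\[
d_R(\mu,\nu)=\sup_{\ell\geq1}\,(2R)^{-\ell}\norm{\Mom_\ell(\mu)-\Mom_\ell(\nu)}.
\]
\end{definition}

\begin{definition}
A \emph{pointed bimodule} is a $\cB$-bimodule with a decomposition $\cH=\cB\oplus\cH^\circ$ into bimodules. The projection onto $\cB$ is denoted by $\epsilon$. An \emph{operator} on $\cH$ is a right $\cB$-linear map $x:\cH\to\cH$. Its \emph{law} is the algebraic law
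\[
p\mapsto\epsilon(p(x)1),
\]
where the coefficients of $p$ act on the left. We call $(\cH,x)$ a \emph{model} of this law.
\end{definition}

Every algebraic law $\mu$ has a \emph{tautological model}: left multiplication by $X$ on $\cB\ip{X}=\cB\oplus\ker\mu$.

\subsection{Correspondences}\label{subsec:corr}

A \emph{correspondence} is a right Hilbert $\cB$-module with a unital left $*$-action of $\cB$ by adjointable operators. A \emph{central unit vector} is a vector $\xi$ with $\ip{\xi,\xi}=1$ and $b\xi=\xi b$ for all $b$. It makes the correspondence a pointed bimodule, with $1=\xi$ and $\epsilon=\ip{\xi,\cdot\,}$. The law of a self-adjoint operator $x$ is then completely positive, and its $\ell$th moment has norm at most $\norm{x}^\ell$.

We use only the following standard facts \cite[Chapters 1 and 4]{Lance}. A $\cB$-valued semi-inner product satisfies $\norm{\ip{h,k}}\leq\norm{h}\norm{k}$. On a tensor product of correspondences over $\cB$, the formula
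\[
\ip{h\otimes k,h'\otimes k'}=\ip{k,\ip{h,h'}k'}
\]
defines a semi-inner product with $\norm{h\otimes k}\leq\norm{h}\norm{k}$. This construction is associative and distributes over direct sums. After separation and completion, $x\mapsto x\otimes\id$ is a $*$-homomorphism between the algebras of adjointable operators, and so is contractive.

\section{Tree Products and Convolutions}\label{sec:products}

\subsection{Definitions}

A string is \emph{alternating} if neighboring letters differ. A \emph{tree} on a finite alphabet is a set of alternating strings that contains the empty string $\emptyset$ and is closed under deleting the first letter. Its \emph{edges} are the pairs $\{s,js\}$ contained in it. We write $\one_{\cT}$ for the indicator function of a tree $\cT$, and $\Tree(N)$ for the set of trees on $[N]=\{1,\dots,N\}$.

Given pointed bimodules $\cH_1,\dots,\cH_N$, put
\[
\cH_\emptyset^\circ=\cB,\qquad
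\cH_{j_1\dots j_m}^\circ=\cH_{j_1}^\circ\otimes_{\cB}\dots\otimes_{\cB}\cH_{j_m}^\circ.
\]
The direct sum over all strings is the tensor algebra of $\bigoplus_j\cH_j^\circ$ over $\cB$. It contains each $\cH_j$, and we write its product by juxtaposition. Let $\cH_{\free}$ be the sum over the alternating strings. For a fixed letter $j$, it is the direct sum of the spaces
\[
\cH_s^\circ\oplus\cH_{js}^\circ=\cH_j\otimes_{\cB}\cH_s^\circ,
\]
where $s$ ranges over the alternating strings that do not begin with $j$.

\begin{definition}
Let $\cT\in\Tree(N)$, and let $x$ be an operator on $\cH_j$. Define $\lambda_{\cT,j}(x)$ on $\cH_{\free}$ by
\begin{equation}\label{eq:rule}
\lambda_{\cT,j}(x)(hv)=\one_{\cT}(js)\,(xh)v,
\end{equation}
for $h\in\cH_j$ and $v\in\cH_s^\circ$, where $s$ does not begin with $j$. Since $js\in\cT$ implies $s\in\cT$, this map takes values in the pointed bimodule
\[
\cH_{\cT}=\bigoplus_{s\in\cT}\cH_s^\circ,
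\]
which we call the \emph{$\cT$-product} of $\cH_1,\dots,\cH_N$. We regard $\lambda_{\cT,j}(x)$ as an operator on $\cH_{\cT}$.
\end{definition}

\begin{definition}\label{def:conv}
For algebraic laws $\mu_j$ with tautological models $(\cH_j,x_j)$, let $\boxplus_{\cT}(\mu_1,\dots,\mu_N)$ be the law of $\sum_j\lambda_{\cT,j}(x_j)$.
\end{definition}

In \S\ref{subsec:bounded} we check that on $\Sigma(\cB)$ this is the convolution of \cite{JL}.

\subsection{Naturality}

Let $\pi:\cB\to\cC$ be a unital $*$-homomorphism, and extend it to polynomials coefficientwise. For algebraic laws $\mu$ over $\cB$ and $\nu$ over $\cC$, we say that $\pi$ \emph{carries $\mu$ to $\nu$} if $\pi\circ\mu=\nu\circ\pi$.

\begin{lemma}\label{lem:natural}
Let $y_j$ be an operator on a pointed $\cC$-bimodule $\cK_j$, for $j\in[N]$. If $\pi$ carries each $\mu_j$ to the law of $y_j$, then it carries $\boxplus_{\cT}(\mu_1,\dots,\mu_N)$ to the law of $y=\sum_j\lambda_{\cT,j}(y_j)$.
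\end{lemma}

\begin{proof}
Let $(\cH_j,x_j)$ be the tautological model of $\mu_j$, and let $x=\sum_j\lambda_{\cT,j}(x_j)$. Define $f_j:\cH_j\to\cK_j$ by $f_j(p)=(\pi p)(y_j)1$. Then
\[
f_j|_{\cB}=\pi,\qquad f_j(bpb')=\pi(b)f_j(p)\pi(b'),\qquad f_jx_j=y_jf_j.
\]
The hypothesis says that $\epsilon f_j=\pi\mu_j$, so $f_j$ maps $\cH_j^\circ=\ker\mu_j$ into $\cK_j^\circ$. Hence the $f_j$ extend to a homomorphism $f$ of tensor algebras with $f(\cH_s^\circ)\subseteq\cK_s^\circ$ for all $s$. In particular, $\epsilon f=\pi\epsilon$. Applying $f$ to \eqref{eq:rule} gives $f\lambda_{\cT,j}(x_j)=\lambda_{\cT,j}(y_j)f$. Thus $fx=yf$, and $f(p(x)1)=(\pi p)(y)1$ for every polynomial $p$. Now apply $\epsilon$.
\end{proof}

Taking $\pi=\id$, or taking the models $(\cK_j,y_j)$ to be tautological, gives the two cases we need.

\begin{corollary}\label{cor:natural}\leavevmode
\begin{enumerate}[(1)]
\item If $(\cH_j,x_j)$ is any model of $\mu_j$ for each $j$, then $\sum_j\lambda_{\cT,j}(x_j)$ has law $\boxplus_{\cT}(\mu_1,\dots,\mu_N)$.
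\item If $\pi$ carries each $\mu_j$ to $\nu_j$, then it carries $\boxplus_{\cT}(\mu_1,\dots,\mu_N)$ to $\boxplus_{\cT}(\nu_1,\dots,\nu_N)$.
\end{enumerate}
\end{corollary}

\subsection{Positivity and Bounds on the Radius}\label{subsec:bounded}

For $\mu\in\Sigma(\cB)$, let $L^2(\mu)$ be the separation-completion of $\cB\ip{X}$ for $\ip{p,q}=\mu(p^*q)$. Each $b\in\cB$ acts boundedly on the left, because $\norm{b}^2-b^*b=c^*c$ for some $c\in\cB$. So $L^2(\mu)$ is a correspondence with central unit vector $1$. The following fact is known \cite[\S 2.3]{JL}; we include the usual proof by repeated squaring.

\begin{lemma}\label{lem:GNS}
Multiplication by $X$ is a self-adjoint operator on $L^2(\mu)$ of norm at most $\rad(\mu)$. In particular,
\begin{equation}\label{eq:mombound}
\norm{\Mom_\ell(\mu)}\leq\rad(\mu)^\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be a polynomial with $\norm{p}\leq1$ in $L^2(\mu)$. Then
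\[
\norm{X^mp}^2=\norm{\ip{p,X^{2m}p}}\leq\norm{X^{2m}p},
\]
so $\norm{Xp}\leq\norm{X^mp}^{1/m}$ whenever $m$ is a power of $2$. For $R>\rad(\mu)$, we have $\norm{X^mp}^2=\norm{\mu(p^*X^{2m}p)}=O(R^{2m})$. Letting $m\to\infty$ gives $\norm{Xp}\leq R$. Self-adjointness follows from $X^*=X$.
\end{proof}

Suppose that the $\cH_j$ are correspondences with central unit vectors. The $\cT$-free product of \cite[\S 3.1]{JL} is by definition the separation-completion $\overline{\cH_{\cT}}$, with the summands $\cH_s^\circ$ mutually orthogonal. For adjointable $x$, the operator called $\lambda_{\cT,j}(x)$ there is the operator $(x\otimes\id)\oplus0$ induced by \eqref{eq:rule}. Thus $\lambda_{\cT,j}$ becomes a $*$-homomorphism. The map $\cH_{\cT}\to\overline{\cH_{\cT}}$ is a bimodule map that preserves $1$ and $\epsilon$ and intertwines these operators, so completion does not change laws.

The convolution in \cite{JL} is the law of $\sum_j\lambda_{\cT,j}(X)$ for $\cH_j=L^2(\mu_j)$. By Corollary \ref{cor:natural}(1), it agrees with Definition \ref{def:conv}. This sum is self-adjoint, so Lemma \ref{lem:GNS} and the triangle inequality show that $\boxplus_{\cT}$ maps $\Sigma(\cB)^N$ into $\Sigma(\cB)$, with
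\begin{equation}\label{eq:radius}
\rad(\boxplus_{\cT}(\mu_1,\dots,\mu_N))\leq\rad(\mu_1)+\dots+\rad(\mu_N).
\end{equation}

\section{The Operad Morphism}\label{sec:operad}

\subsection{The Two Operads}

We first recall the operads of \cite[\S 5]{JL}, including the routine check of their axioms.

\begin{definition}\label{def:comp}
Let $\cT\in\Tree(k)$, and let $\cT_1,\dots,\cT_k$ be trees on disjoint alphabets $I_1,\dots,I_k$. A string $w$ on $I=\bigsqcup_jI_j$ factors uniquely as $w_1\dots w_m$, where $w_r$ is a nonempty string on $I_{j_r}$ and $\overline{w}=j_1\dots j_m$ is alternating. Call the $w_r$ the \emph{runs} of $w$, and $\overline{w}$ its \emph{shape}. The \emph{composite tree} is
\[
\cT(\cT_1,\dots,\cT_k)=\{w:\overline{w}\in\cT\text{ and }w_r\in\cT_{j_r}\text{ for all }r\}.
\]
For $\cT_j\in\Tree(n_j)$, we identify the alphabets $[n_j]$ with consecutive intervals of $[n_1+\dots+n_k]$.
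\end{definition}

A map $\psi$ of alphabets acts on strings letter by letter, and we denote this action by $\psi_*$. Permutations act on $\Tree(N)$ by $\cT_\sigma=\sigma_*^{-1}(\cT)$. A basic neighborhood of $\cT$ consists of the trees that have the same strings as $\cT$ up to a given length.

These data form a topological symmetric operad $\Tree$ with identity $\{\emptyset,1\}$. Indeed, either bracketing of a three-level composite consists of the strings $w$ for which the runs of $w$ lie in the innermost trees, the runs of $\overline{w}$ lie in the middle trees, and the shape of $\overline{w}$ lies in the outer tree. Composition is equivariant because it does not use the names of the letters. It is continuous because the runs and the shape of $w$ are no longer than $w$.

\begin{definition}\label{def:func}
Let $\Func(\cB,N)$ be the set of maps $F:\Sigma(\cB)^N\to\Sigma(\cB)$ such that
\begin{enumerate}[(a)]
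\item $\rad(F(\mu_1,\dots,\mu_N))\leq\sum_j\rad(\mu_j)$;
\item $F$ commutes with simultaneous dilation of its arguments;
\item $F$ is uniformly continuous from $(\Sigma_1(\cB),d_1)^N$ to $(\Sigma_N(\cB),d_N)$.
\end{enumerate}
The distance between $F$ and $G$ is the supremum of $d_N(F(\vec\mu),G(\vec\mu))$ over $\vec\mu\in\Sigma_1(\cB)^N$. Composition is substitution of functions, and
\[
F_\sigma(\mu_1,\dots,\mu_N)=F(\mu_{\sigma^{-1}(1)},\dots,\mu_{\sigma^{-1}(N)}).
\]
\end{definition}

For two sequences in $\Sigma(\cB)$ with bounded radii, write $\mu^n\sim\nu^n$ if $\norm{\Mom_\ell(\mu^n)-\Mom_\ell(\nu^n)}\to0$ as $n\to\infty$ for every $\ell$. For tuples, read this coordinatewise.

\begin{observation}\label{obs:tail}
By \eqref{eq:mombound}, the $\ell$th term in the definition of $d_R$ is at most $2^{1-\ell}$. Hence sequences in $\Sigma_R(\cB)$ satisfy $\mu^n\sim\nu^n$ if and only if $d_R(\mu^n,\nu^n)\to0$.
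\end{observation}

Given (a) and (b), condition (c) therefore says that $F$ preserves $\sim$. Likewise, $F_n\to F$ says that $F_n(\vec\mu^{\,n})\sim F(\vec\mu^{\,n})$ for every sequence of tuples with bounded radii. Both properties pass to compositions and permutations, as do (a) and (b). Thus the sets $\Func(\cB,N)$ form a topological symmetric operad $\Func(\cB)$.

\begin{theorem}[Jekel--Liu]\label{thm:main}
For every unital $\mathrm{C}^*$-algebra $\cB$, the map $\cT\mapsto\boxplus_{\cT}$ is a morphism of topological symmetric operads $\Tree\to\Func(\cB)$. More precisely:
\begin{enumerate}[(1)]
\item For $\cT\in\Tree(N)$, we have $\boxplus_{\cT}\in\Func(\cB,N)$. If $\cT,\cT'\in\Tree(N)$ have the same strings of length at most $\ell$, then $\boxplus_{\cT}$ and $\boxplus_{\cT'}$ are at distance at most $2^{-\ell}$.
\item We have $\boxplus_{\{\emptyset,1\}}=\id$ and $\boxplus_{\cT(\cT_1,\dots,\cT_k)}=\boxplus_{\cT}(\boxplus_{\cT_1},\dots,\boxplus_{\cT_k})$.
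\item If $\psi:[N']\to[N]$ is surjective and $\psi_*$ maps $\cT'\in\Tree(N')$ bijectively onto $\cT\in\Tree(N)$, then
\[
\boxplus_{\cT'}(\mu_{\psi(1)},\dots,\mu_{\psi(N')})=\boxplus_{\cT}(\mu_1,\dots,\mu_N).
\]
In particular, $\boxplus_{\cT_\sigma}=(\boxplus_{\cT})_\sigma$ for every permutation $\sigma$.
\end{enumerate}
\end{theorem}

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Condition (a) is \eqref{eq:radius}. Condition (b) follows from Corollary \ref{cor:natural}(1), on replacing each model $x_j$ by $cx_j$.

For (c), suppose that $\mu_j^n\sim\nu_j^n$ in $\Sigma_1(\cB)$ for each $j$. Let $\cC$ be the algebra of bounded sequences in $\cB$, and $\cI$ the ideal of sequences tending to zero. Let $e_n:\cC\to\cB$ be the evaluations and $q:\cC\to\cC/\cI$ the quotient map. By \eqref{eq:mombound},
\[
\widehat\mu_j(p)=\bigl(\mu_j^n(e_np)\bigr)_n,\qquad
\widehat\nu_j(p)=\bigl(\nu_j^n(e_np)\bigr)_n
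\]
are algebraic laws over $\cC$, and their moments take values in $\cI$ as soon as one argument lies in $\cI$. So they descend to algebraic laws over $\cC/\cI$. Since $\mu_j^n\sim\nu_j^n$, they descend to the same law.

By Corollary \ref{cor:natural}(2) for $q$, the difference
\[
\boxplus_{\cT}(\widehat\mu_1,\dots,\widehat\mu_N)(p)-\boxplus_{\cT}(\widehat\nu_1,\dots,\widehat\nu_N)(p)
\]
lies in $\cI$ for every $p\in\cC\ip{X}$. The same corollary for $e_n$ identifies its $n$th entry. Hence
\[
\boxplus_{\cT}(\vec\mu^{\,n})(e_np)-\boxplus_{\cT}(\vec\nu^{\,n})(e_np)\longrightarrow0.
\]
Fix $\ell$. For each $n$, choose contractions $b_0(n),\dots,b_\ell(n)$ at which the difference of the $\ell$th moments of $\boxplus_{\cT}(\vec\mu^{\,n})$ and $\boxplus_{\cT}(\vec\nu^{\,n})$ attains at least half its norm. Taking $p=b_0Xb_1\dots Xb_\ell$ shows that this norm tends to zero. Thus $\boxplus_{\cT}(\vec\mu^{\,n})\sim\boxplus_{\cT}(\vec\nu^{\,n})$, which proves (c).

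Finally, suppose that $\cT$ and $\cT'$ agree up to length $\ell$. By \eqref{eq:rule}, $\lambda_{\cT,j}(x)$ and $\lambda_{\cT',j}(x)$ agree on tensors of length less than $\ell$, and they raise the length by at most one. The two convolutions therefore have the same moments up to order $\ell$. Observation \ref{obs:tail} gives the bound $2^{-\ell}$.
\end{proof}

\subsection{Composition}\label{subsec:comp}

In the notation of Definition \ref{def:comp}, let $\cT'=\cT(\cT_1,\dots,\cT_k)$. Let $(\cH_i)_{i\in I}$ be pointed bimodules, and let $\cK_j$ be the $\cT_j$-product of $(\cH_i)_{i\in I_j}$. For $t\in\cT$, distributing tensor products over direct sums identifies $\cK_t^\circ$ with the sum of the $\cH_w^\circ$ over the strings $w\in\cT'$ of shape $t$. Thus $\cK_{\cT}=\cH_{\cT'}$.

\begin{lemma}\label{lem:comp}
For $i\in I_j$ and every operator $x$ on $\cH_i$,
\[
\lambda_{\cT,j}(\lambda_{\cT_j,i}(x))=\lambda_{\cT',i}(x).
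\]
\end{lemma}

\begin{proof}
Every string of $\cT'$ has the form $sw$ or $isw$, where $s$ is a string on $I_j$ not beginning with $i$, and $w\in\cT'$ does not begin with a letter of $I_j$. Either $s$ or $w$ may be empty. The corresponding summand is spanned by products $huv$ with $h\in\cH_i$, $u\in\cH_s^\circ$, and $v\in\cH_w^\circ$, where $hu\in\cK_j$ and $v\in\cK_{\overline{w}}^\circ$. The runs of $isw$ are $is$ and the runs of $w$, so
\[
\one_{\cT'}(isw)=\one_{\cT}(j\overline{w})\,\one_{\cT_j}(is).
\]
Using \eqref{eq:rule} three times, we get
\begin{align*}
\lambda_{\cT,j}(\lambda_{\cT_j,i}(x))(huv)
&=\one_{\cT}(j\overline{w})\,\bigl(\lambda_{\cT_j,i}(x)(hu)\bigr)v\\
&=\one_{\cT}(j\overline{w})\,\one_{\cT_j}(is)\,(xh)uv
=\lambda_{\cT',i}(x)(huv).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $\cT=\{\emptyset,1\}$, we have $\cH_{\cT}=\cH_1$ and $\lambda_{\cT,1}(x)=x$, which gives the first claim. For the second, choose models $(\cH_i,x_i)$ of laws $\mu_i$, $i\in I$. The operator $y_j=\sum_{i\in I_j}\lambda_{\cT_j,i}(x_i)$ on $\cK_j$ has law $\boxplus_{\cT_j}((\mu_i)_{i\in I_j})$. By Lemma \ref{lem:comp},
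\[
\sum_{j=1}^k\lambda_{\cT,j}(y_j)=\sum_{i\in I}\lambda_{\cT',i}(x_i).
\]
Take the law of each side using Corollary \ref{cor:natural}(1).
\end{proof}

\subsection{Permuting and Identifying Letters}\label{subsec:relabel}

Let $\psi:[N']\to[N]$ be any map, with range $J$. Suppose that $\psi_*$ maps $\cT'\in\Tree(N')$ bijectively onto the set of strings of $\cT\in\Tree(N)$ whose letters lie in $J$. Given pointed bimodules $\cH_1,\dots,\cH_N$, put $\cK_i=\cH_{\psi(i)}$. The equalities $\cK_s^\circ=\cH_{\psi_*(s)}^\circ$ define an embedding $\Psi:\cK_{\cT'}\to\cH_{\cT}$.

\begin{lemma}\label{lem:relabel}
For $j\in J$ and every operator $x$ on $\cH_j$,
\[
\lambda_{\cT,j}(x)\,\Psi=\Psi\sum_{i\in\psi^{-1}(j)}\lambda_{\cT',i}(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, $\lambda_{\cT,j}(x)$ is a sum over the edges $\{t,jt\}$ of $\cT$. The term for an edge is $x\otimes\id$ on $\cH_t^\circ\oplus\cH_{jt}^\circ$ and zero on the other summands. Since $j\in J$, such an edge has either both endpoints or neither in $\psi_*(\cT')$. Those with both correspond bijectively, under $\psi_*$, to the edges $\{s,is\}$ of $\cT'$ with $\psi(i)=j$. So the two sides agree term by term.
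\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Choose models $(\cH_j,x_j)$ of the $\mu_j$. Here $J=[N]$, so $\Psi$ is an isomorphism of pointed bimodules. By Lemma \ref{lem:relabel}, it intertwines $\sum_i\lambda_{\cT',i}(x_{\psi(i)})$ with $\sum_j\lambda_{\cT,j}(x_j)$. These operators therefore have the same law, and Corollary \ref{cor:natural}(1) gives the identity. For the last assertion, take $\psi=\sigma$ and $\cT'=\cT_\sigma$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Isomorphisms of Correspondences}

Completing the spaces in Lemmas \ref{lem:comp} and \ref{lem:relabel} recovers \cite[Theorems 5.12 and 5.14]{JL}. In this subsection, the given bimodules are correspondences with central unit vectors and all products are completed. Operators are adjointable, and maps between products are adjointable bimodule maps that preserve the unit vectors.

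\begin{corollary}\leavevmode
\begin{enumerate}[(1)]
\item In the setting of \S\ref{subsec:comp}, there is a unique unitary $\Phi$ from the iterated product to the $\cT'$-product such that
\[
\Phi\,\lambda_{\cT,j}(\lambda_{\cT_j,i}(x))\,\Phi^*=\lambda_{\cT',i}(x)
\]
for all $j$, all $i\in I_j$, and all operators $x$ on $\cH_i$.
\item In the setting of \S\ref{subsec:relabel}, there is a unique isometry $\Psi$ from the $\cT'$-product to the $\cT$-product such that
\[
\Psi^*\lambda_{\cT,j}(x)\Psi=\sum_{i\in\psi^{-1}(j)}\lambda_{\cT',i}(x)
\]
for all $j\in J$ and all operators $x$ on $\cH_j$. If $a_1,a_2$ belong to the algebra generated by these $\lambda_{\cT,j}(x)$, then for every operator $a$,
\[
\Psi^*a_1aa_2\Psi=(\Psi^*a_1\Psi)(\Psi^*a\Psi)(\Psi^*a_2\Psi).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Both algebraic identifications preserve inner products. Since $\norm{h\otimes k}\leq\norm{h}\norm{k}$, completing the factors first does not change a completed product. So the identifications and the two lemmas extend by continuity. The range of $\Psi$ is a sum of orthogonal direct summands, so $\Psi$ is adjointable. By Lemma \ref{lem:relabel} for $x$ and $x^*$, the projection $\Psi\Psi^*$ commutes with $\lambda_{\cT,j}(x)$ for $j\in J$. This gives the last formula.

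For uniqueness, put $\theta_h(k)=h\,\epsilon(k)$. If $j_1\dots j_m\in\cT$ and $h_r\in\cH_{j_r}^\circ$, then
\[
h_1\dots h_m=\lambda_{\cT,j_1}(\theta_{h_1})\dots\lambda_{\cT,j_m}(\theta_{h_m})1.
\]
Thus the unit vector is cyclic in every product, which settles (1). In (2), put $\rho_j(x)=\sum_{i\in\psi^{-1}(j)}\lambda_{\cT',i}(x)$. By Lemma \ref{lem:relabel} and the last display, the $\rho_j$ are $*$-homomorphisms for which the unit vector is jointly cyclic. If $\Psi'$ is another isometry as in (2), then $D=\lambda_{\cT,j}(x)\Psi'-\Psi'\rho_j(x)$ satisfies
\[
D^*D=\rho_j(x^*x)-\rho_j(x)^*\rho_j(x)=0.
\]
So $\Psi'$ also intertwines $\rho_j$ with $\lambda_{\cT,j}$, and $\Psi'=\Psi$ by cyclicity.
\end{proof}

\subsection{An Explicit Modulus of Continuity}

The sequence argument gives no rate. However, Corollary \ref{cor:natural}(1) lets us model all laws on a single bimodule, in the spirit of Voiculescu's non-self-adjoint canonical variables \cite{Voi95}. This yields a rate that is independent of $\cB$, $N$, and $\cT$.

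\begin{proposition}
If $\mu_j,\nu_j\in\Sigma_1(\cB)$ and $d_1(\mu_j,\nu_j)\leq\delta$ for all $j\in[N]$, then
\[
d_N(\boxplus_{\cT}(\vec\mu),\boxplus_{\cT}(\vec\nu))\leq2\delta^{1/3}.
\]
\end{proposition}

\begin{proof}
Make $\cB\ip{X}$ a pointed bimodule by letting $\epsilon$ be the constant term. For a law $\mu$, the bimodule endomorphism $D_\mu=\mu-\epsilon$ takes values in $\cB$ and vanishes on $\cB$, so $D_\mu^2=0$. The operator
\[
x_\mu=(1+D_\mu)X(1-D_\mu)
\]
therefore satisfies $p(x_\mu)1=(1+D_\mu)p$, and so has law $\mu$.

For $N$ copies of this bimodule, $\cH_{\free}$ is $\cB\ip{X_1,\dots,X_N}$. Give a monomial with coefficients $b_0,\dots,b_\ell$ the weight $2^\ell\norm{b_0}\dots\norm{b_\ell}$. Define the seminorm of a polynomial as the infimum of the total weight over its expressions as a sum of monomials. This seminorm is submultiplicative, and $\epsilon$ is contractive. Each monomial factors as $hv$ in \eqref{eq:rule} with the weights multiplying, so $\norm{\lambda_{\cT,j}(x)}\leq\norm{x}$.

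For $\mu,\nu\in\Sigma_1(\cB)$, testing on monomials gives $\norm{X}\leq2$, $\norm{D_\mu}\leq1/2$, and $\norm{D_\mu-D_\nu}\leq d_1(\mu,\nu)$. Hence $\norm{x_\mu}\leq9/2$ and $\norm{x_\mu-x_\nu}\leq6\,d_1(\mu,\nu)$. The two convolutions thus have models of norm at most $9N/2$ that differ by at most $6N\delta$. By telescoping, the $\ell$th term $a_\ell$ in the definition of $d_N$ satisfies
\[
a_\ell\leq3\ell\,(9/4)^{\ell-1}\delta\leq2\cdot4^\ell\delta,
\]
where the second inequality follows by expanding $(9/4+7/4)^\ell$. Also $a_\ell^2\leq4^{1-\ell}$ by Observation \ref{obs:tail}. Multiplying the two bounds gives $a_\ell^3\leq8\delta$.
\end{proof}

\end{document}
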